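\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Rf}{\operatorname{Ref}_a}
\newcommand{\Sha}{\operatorname{Sha}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\AID}{AID}
\DeclareMathOperator{\LocDer}{LocDer}
\DeclareMathOperator{\LocAut}{LocAut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The structure of local and almost inner derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

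\begin{abstract}
We prove that the local automorphisms of a finite-dimensional real or complex algebra form a Lie group whose Lie algebra consists of the local derivations. This completes the solution of a problem of Ayupov, Elduque and Kudaybergenov. We then compute the reflexive hull of every irreducible complex linear Lie algebra and deduce that, for an arbitrary complex algebra, local derivations have the same simple factors as derivations, with three explicit exceptions. Finally, we answer the characteristic zero questions of Kunyavskii and Ostapenko on $\AID/\Inn$: over every field of characteristic zero it can contain any two-step nilpotent Lie algebra, and it can be non-solvable exactly when the field has a noncommutative finite-dimensional division algebra.
\end{abstract}

\maketitle

\section{Introduction}

A linear map which agrees at each point with some derivation need not be a derivation. How far it can be from one has been studied since the work of Kadison~\cite{Kad} and of Larson and Sourour~\cite{LS}. For finite-dimensional algebras there are two versions of this problem.

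A linear map $\Delta\colon A\to A$ is a \emph{local derivation} if
\[
\Delta(x)\in\{D(x)\mid D\in\Der(A)\}\qquad\text{for all }x\in A,
\]
and \emph{local automorphisms} are defined in the same way. Ayupov, Elduque and Kudaybergenov~\cite{AEK} asked whether $\LocDer(A)$ is a Lie algebra, whether $\LocAut(A)$ is a Lie group, and whether the first is the Lie algebra of the second. Hao and Chen~\cite{HC} answered the first question. This raises the problem of saying \emph{which} Lie algebra $\LocDer(A)$ is, and that has mostly been studied one class of algebras at a time. For example, $\LocDer=\Der$ for semisimple Lie algebras~\cite{AK}, whereas $\LocDer$ is an orthogonal Lie algebra larger than $\Der$ for Cayley algebras~\cite{AEK} and for the eight-dimensional ternary Malcev algebra~\cite{FKK}.

A derivation $D$ of a Lie or associative algebra $A$ is \emph{almost inner} if $D(x)\in[A,x]$ for all $x$. Such derivations were introduced by Gordon and Wilson~\cite{GW} and studied systematically in~\cite{BDV}. Kunyavskii and Ostapenko~\cite{KO} call
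\[
\Sha(A)=\AID(A)/\Inn(A)
\]
the \emph{Tate--Shafarevich algebra} of $A$. They asked whether in characteristic zero it can be non-abelian, and whether it can be non-solvable, for Lie algebras, for associative algebras, and for the corresponding groups of automorphisms \cite[Questions 4.1 and 4.2]{KO}. They expected the answers yes and no, respectively. Dietrich and de Graaf~\cite{DG} found a non-abelian example in positive characteristic, by a computer calculation based on a group of Sah~\cite{Sah}.

We first settle the remaining two questions of Ayupov, Elduque and Kudaybergenov (Theorem~\ref{aek}). Our main result on local derivations is then a classification. For every completely reducible Lie algebra $E\subseteq\End(V)$ we determine the semisimple part of its reflexive hull (Theorem~\ref{main}), and for irreducible $E$ we determine the whole hull (Theorem~\ref{irr}). It follows that, for every complex algebra and on each of its composition factors, $\Der(A)$ and $\LocDer(A)$ induce the same semisimple Lie algebra, apart from the inclusions
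\[
\mathfrak{sp}_{2n}\subset\mathfrak{sl}_{2n},\qquad
\mathfrak g_2\subset\mathfrak{so}_7,\qquad
\mathfrak{spin}_7\subset\mathfrak{so}_8 .
\]
The last two account for the examples above. As a sample consequence, among the algebras with nonzero product on which the derivations act irreducibly, only the seven-dimensional simple Malcev algebra has a local derivation that is not a derivation. The closest earlier results known to us are in invariant theory: Solomon~\cite{Sol} classified irreducible pairs of groups with the same invariants, and Schwarz~\cite{Sch} studied the linear maps that preserve a single orbit. Like theirs, our arguments rest on the work of Onishchik~\cite{Oni}.

Our main result on almost inner derivations is that, over every field of characteristic zero, every two-step nilpotent Lie algebra embeds in some $\Sha(A)$ (Theorem~\ref{twostep}). We also determine the semisimple Lie algebras that embed in some $\Sha(A)$ (Theorem~\ref{division}). Contrary to the expectation in~\cite{KO}, there are nonzero ones over $\R$ and over $\mathbb Q$. Together these results answer all parts of Questions 4.1 and 4.2 of~\cite{KO} in characteristic zero.

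All vector spaces are finite-dimensional. The ground field is $\C$ unless another is named.

\section{Structure and applications of reflexive hulls}

\subsection{Reflexive hulls}

\begin{defn}\cite{Lar}
The \emph{algebraic reflexive hull} of a set $E\subseteq\End(V)$ is
\[
\Rf(E)=\{X\in\End(V)\mid Xv\in Ev\text{ for all }v\in V\}.
\]
\end{defn}

Thus $\LocDer(A)=\Rf(\Der(A))$ and $\LocAut(A)=\Rf(\Aut(A))$. We use the theorem of Hao and Chen~\cite{HC} that the hull of a Lie subalgebra of $\End(V)$ is a Lie subalgebra. The following observation is immediate from the definition and holds over any field.

\begin{lem}\label{sub}
Let $E\subseteq\End(V)$ be a linear subspace. Every $E$-stable subspace is $\Rf(E)$-stable. If $M$ is a subquotient of the $E$-module $V$ and $E_M$ is the image of $E$ in $\End(M)$, then the image of $\Rf(E)$ lies in $\Rf(E_M)$.
\end{lem}

For the adjoint group of a nilpotent Lie algebra, the next result is close to a theorem of Gordon and Wilson~\cite{GW}.

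\begin{thm}\label{group}
Let $V$ be a real or complex vector space, and let $G\subseteq\GL(V)$ be an algebraic subgroup with Lie algebra $\mathfrak g$. Then $\Rf(G)$ is a closed subgroup of $\GL(V)$ with Lie algebra $\Rf(\mathfrak g)$. In the complex case it is an algebraic subgroup.
\end{thm}

\begin{proof}
Each orbit $Gv$ is a locally closed submanifold of $V$, with tangent space $\mathfrak gv$ at $v$. Two orbits with the same closure are both open and dense in it, and so they coincide.

Every $g\in\Rf(G)$ is injective. If $w=g^{-1}v$, then $v\in Gw$, so $g^{-1}\in\Rf(G)$. Hence $\Rf(G)$ is the group of all $g\in\GL(V)$ that map each orbit onto itself. Such a $g$ also maps each orbit closure onto itself. Conversely, if $g$ preserves all orbit closures, then $gv\in\overline{Gv}$ and $v\in\overline{Ggv}$, whence $Ggv=Gv$. So $\Rf(G)$ is the intersection of the stabilizers of the orbit closures, and is closed. Over $\C$ these closures are Zariski closed, and therefore so is $\Rf(G)$.

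If $X\in\Lie(\Rf(G))$, the curve $e^{tX}v$ lies in $Gv$, so $Xv\in\mathfrak gv$. Conversely, let $X\in\Rf(\mathfrak g)$. The vector field $w\mapsto Xw$ is tangent to every orbit, so it restricts to a smooth vector field on each. By uniqueness of integral curves, the orbit containing $e^{tX}v$ is a locally constant function of $t\in\R$. It is therefore constant, and $e^{tX}\in\Rf(G)$ for all real $t$.
\end{proof}

We now turn to the computation of hulls. Recall that a Lie algebra $E$ with a faithful completely reducible module is reductive, so that it is the direct sum of its center and the semisimple algebra $[E,E]$.

\begin{defn}\label{exc}
Let $E\subseteq\End(V)$ be a Lie subalgebra acting completely reducibly. A simple ideal $S$ of $[E,E]$ is \emph{exceptional} if $V=U\oplus V^{S}$, where $V^S$ is the subspace killed by $S$, and $(S,U)$ is one of
\[
(\mathfrak{sp}_{2n},\C^{2n})\ \ (n\ge2),\qquad
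(\mathfrak g_2,\C^7),\qquad
(\mathfrak{so}_7,\ \text{the spin module }\C^8).
\]
Its \emph{enlargement} is $\mathfrak{sl}(U)$ in the first case and $\mathfrak{so}(U)$, for the invariant quadratic form, in the other two. The enlargement acts by zero on $V^S$.
\end{defn}

\begin{lem}\label{flag}\cite{Oni,Dem}
Let a connected semisimple group, whose Lie algebra has simple ideals $S_1,\dots,S_r$, act transitively and with finite kernel on a projective variety $X$. Write $X=X_1\times\dots\times X_r$ accordingly. Then $\Lie\Aut(X)=\bigoplus_i T_i$, where $T_i=\Lie\Aut(X_i)$, and $T_i=S_i$ except in the following cases:
\begin{enumerate}
\item[(a)] $S_i=\mathfrak{sp}_{2n}$, $T_i=\mathfrak{sl}_{2n}$, $X_i=\mathbb P^{2n-1}$, with $n\ge2$;
\item[(b)] $S_i=\mathfrak g_2$, $T_i=\mathfrak{so}_7$, and $X_i$ is the quadric in $\mathbb P^6$;
\item[(c)] $S_i=\mathfrak{so}_{2n-1}$, $T_i=\mathfrak{so}_{2n}$, and $X_i$ is one family of maximal isotropic subspaces of $\C^{2n}$, with $n\ge4$.
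\end{enumerate}
\end{lem}

In each of these cases $T_i/S_i$ is a nontrivial irreducible $S_i$-module.

\begin{thm}\label{main}
Let $E\subseteq\End(V)$ be a Lie subalgebra acting completely reducibly. Then $\Rf(E)$ is reductive, and its center acts by a scalar on each irreducible $E$-submodule. Its derived algebra is obtained from $[E,E]$ by replacing each exceptional ideal with its enlargement.
\end{thm}

\begin{proof}
Put $H=\Rf(E)$ and write $V=\bigoplus_aV_a$ with $V_a$ irreducible under $E$. By Lemma~\ref{sub} the $V_a$ are irreducible $H$-modules. So $H$ is reductive, and the centers of $E$ and $H$ act on each $V_a$ by scalars. Let $\widehat G$ be the simply connected group with Lie algebra $\widehat S=[H,H]$, and let $G$ be the connected subgroup with Lie algebra $S=[E,E]$.

For a set $I$ of indices and nonzero vectors $u_a\in V_a$ $(a\in I)$, we have $Eu=Hu$ for $u=\sum u_a$. Reducing modulo $\bigoplus\C u_a$ shows that the $G$-orbit and the $\widehat G$-orbit of the point $([u_a])$ have the same tangent space. So each $G$-orbit is open in the corresponding $\widehat G$-orbit, and by connectedness
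\begin{equation}\label{same}
G\text{ and }\widehat G\text{ have the same orbits in }\prod_{a\in I}\mathbb P(V_a).
\end{equation}

Take for $I$ the set of all indices, and for $u_a$ the highest weight vectors with respect to one Borel subgroup of $\widehat G$. The orbit $X$ of $([u_a])$ is projective, and $\widehat G$ acts on it with finite kernel. By \eqref{same}, $G$ is transitive on $X$. In the notation of Lemma~\ref{flag},
\[
\bigoplus S_i=S\subseteq\widehat S\subseteq\bigoplus T_i .
\]
The nonzero quotients $T_i/S_i$ are pairwise non-isomorphic irreducible $S$-modules. Hence $\widehat S=\bigoplus\widehat S_i$, with each $\widehat S_i$ equal to $S_i$ or $T_i$.

Suppose that $\widehat S_1=T_1\ne S_1$. We show that $S_1$ is exceptional. The variety $X_1$ is the highest weight orbit in $\mathbb P(U)$ for a fundamental $T_1$-module $U$, with highest weight $\omega$, say. Here $U$ is $\C^{2n}$, $\C^7$ or a half-spin module. The stabilizer in $T_1$ of our base point is the maximal parabolic subalgebra attached to $\omega$, and it stabilizes each $[u_a]$. Therefore
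\[
V_a=U_{d_a}\otimes W_a,
\]
where $d_a\ge0$, the module $U_d\subseteq U^{\otimes d}$ is spanned by the $x^{\otimes d}$ with $[x]\in X_1$, and $W_a$ is a module for the remaining simple ideals.

The group $\widehat G$ is transitive on the projective lines contained in $X_1$, but $G$ is not. Indeed, in case (a) these lines are the planes in $\C^{2n}$, which may or may not be isotropic. In case (b) they form a projective variety of dimension $7$, while the flag varieties of $G_2$ have dimension at most $6$. In case (c) they correspond to the isotropic $(n-2)$-dimensional subspaces of $\C^{2n}$, which may or may not be orthogonal to the anisotropic vector $e$ killed by $S_1$.

For $d_a\ge1$, regard $v\in V_a$ as an element of $U\otimes(U^{\otimes(d_a-1)}\otimes W_a)$. Its \emph{support} is the least subspace $U'\subseteq U$ with $v\in U'\otimes(U^{\otimes(d_a-1)}\otimes W_a)$. The support depends only on $[v]$, and does so $\widehat G$-equivariantly. Let $x,x'\in U$ span a plane $\ell$ with $\mathbb P(\ell)\subseteq X_1$. We can recover $\ell$ from supports in each of three situations.
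\begin{itemize}
\item If $d_a\ge2$, then $(x^{\otimes d_a}+x'^{\otimes d_a})\otimes w$ has support $\ell$ for $w\ne0$.
\item If $d_a=1$ and $w,w'\in W_a$ are independent, then $x\otimes w+x'\otimes w'$ has support $\ell$.
\item If $d_a,d_b\ge1$ with $a\ne b$, then the supports of $x^{\otimes d_a}\otimes w\in V_a$ and $x'^{\otimes d_b}\otimes w'\in V_b$ span $\ell$ for $w,w'\ne0$.
\end{itemize}
In each situation \eqref{same} gives $G\ell=\widehat G\ell$, which is false. So $T_1$ acts nontrivially on exactly one $V_a$, and that $V_a$ is $U$.

It remains to exclude case (c) with $n\ge5$. Realize $U$ as $\Lambda^{\mathrm{even}}\C^n$, with $\C^{2n}=\C^n\oplus(\C^n)^*$ acting on $\Lambda\C^n$ by exterior multiplication and contraction. The annihilator in $\C^{2n}$ of
\[
u=1+e_1\wedge e_2\wedge e_3\wedge e_4
\]
is $\langle e_5^*,\dots,e_n^*\rangle$, a nonzero isotropic subspace of dimension $n-4$. The annihilator depends equivariantly on $[u]$, so by \eqref{same} the group $G$ is transitive on isotropic subspaces of this dimension. But some of them are orthogonal to $e$ and some are not. Thus $n=4$. In all cases $S_1$ is exceptional and $T_1$ is its enlargement.

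Conversely, let $S_1$ be exceptional, with enlargement $T$ and with $V=U\oplus V^{S_1}$. The group $\mathrm{Sp}_{2n}$ is transitive on nonzero vectors. The groups $G_2$ and $\mathrm{Spin}_7$ are transitive on the nonzero vectors of $U$ with any given value of the quadratic form. Hence $Tv=S_1v$ for all $v\in V$. So $T\subseteq H$, and $T=[T,T]\subseteq\widehat S$.
\end{proof}

For irreducible $E$ only the scalars remain to be decided. Whether all orbits of a prehomogeneous module are conical is a question raised by Serganova and Vaintrob~\cite{SV}. The proof below shows that they always are in the irreducible case.

\begin{thm}\label{irr}
Let $E\subseteq\End(V)$ be an irreducible Lie subalgebra, with $\dim V\ge2$, and put $S=[E,E]$. Let $\widehat S$ be the enlargement of $S$ if $(S,V)$ is one of the pairs in Definition~\ref{exc}, and let $\widehat S=S$ otherwise. Then
\[
\Rf(E)=
\begin{cases}
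\widehat S\oplus\C\id,&\text{if $\id\in E$ or the group of $S$ has an open orbit in $V$},\\
\widehat S,&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}
By Theorem~\ref{main}, it suffices to prove that $\id\in\Rf(S)$ if and only if there is an open orbit. If $v\in Sv$ for all $v$, Euler's identity shows that all polynomial invariants are constant. For a connected semisimple group every rational invariant is a quotient of polynomial invariants, so Rosenlicht's theorem gives an open orbit.

For the converse, consider first a module $W\otimes\C^l$ for $S_0\oplus\mathfrak{sl}_l$, with $S_0$ semisimple. A tensor $v$ of rank less than $l$ lies in $\mathfrak{sl}_lv$. A tensor $v$ of rank $l$, with support $U\subseteq W$, lies in $(S_0\oplus\mathfrak{sl}_l)v$ if and only if
\begin{equation}\label{trace}
\text{some $X\in S_0$ preserves $U$ and has nonzero trace on $U$.}
\end{equation}
As $S_0$ is traceless, \eqref{trace} holds for $U\subseteq W$ exactly when it holds for $U^\perp\subseteq W^*$. So the property $\id\in\Rf(S)$ is preserved by the \emph{castling transform}, which replaces $W\otimes\C^l$ by $W^*\otimes\C^{\dim W-l}$ when $l<\dim W$.

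By the classification of Sato and Kimura~\cite{SK}, an irreducible module of a semisimple group with an open orbit is related by castling transforms to one of the following.
\begin{enumerate}
\item $W\otimes\C^l$ for $S_0\oplus\mathfrak{sl}_l$, with $l>\dim W$.
\item $\C^{2m}\otimes\C^l$ for $\mathfrak{sp}_{2m}\oplus\mathfrak{sl}_l$, with $l<2m$ odd.
\item $\Lambda^2\C^{2m+1}\otimes\C^l$ for $\mathfrak{sl}_{2m+1}\oplus\mathfrak{sl}_l$, with $l\le2$.
\item A half-spin module of $\mathfrak{so}_{10}$.
\end{enumerate}
In (1) every tensor has rank less than $l$. In (2) a subspace $U$ of odd dimension has a nonzero radical. Some element of $\mathfrak{sp}_{2m}$ acts as $1$ on this radical and as $0$ on a complement to it in $U$, which gives \eqref{trace}. In (4) there are only two nonzero orbits, the open one and the cone of pure spinors, and both are stable under scalars.

In (3) we apply Kronecker's normal form to the pencil $v$ of skew tensors. Since the dimension is odd, the pencil has a block $U_1\oplus U_2$ with $\dim U_1=\dim U_2+1$, on which its components lie in $U_1\wedge U_2$. Let $X$ be $1$ on $U_1$, $-1$ on $U_2$, and $0$ on the other blocks. Then $Xv=0$ and $X$ has trace $1$. So $\frac12(\id-(2m+1)X)\in\mathfrak{sl}_{2m+1}$ maps $v$ to $v$.
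\end{proof}

\subsection{Applications to local derivations}

In the next two theorems $A$ may carry any family of multilinear operations. The group $\Aut(A)$ is algebraic with Lie algebra $\Der(A)$, so Theorem~\ref{group} solves the problem posed in~\cite{AEK}.

\begin{thm}\label{aek}
Let $A$ be a real or complex algebra. Then $\LocAut(A)$ is a Lie group, algebraic in the complex case, and
\[
\Lie(\LocAut(A))=\LocDer(A).
\]
\end{thm}

The following theorem makes no assumption on $\Der(A)$.

\begin{thm}\label{levi}
Let $A$ be a complex algebra.
\begin{enumerate}
\item Let $M$ be a composition factor of the $\Der(A)$-module $A$, and let $S\subseteq\widehat S$ be the derived algebras of the images of $\Der(A)$ and $\LocDer(A)$ in $\End(M)$. Then $S=\widehat S$, unless $(S,\widehat S,M)$ is
\[
(\mathfrak{sp}_{2n},\mathfrak{sl}_{2n},\C^{2n}),\qquad
(\mathfrak g_2,\mathfrak{so}_7,\C^7),\qquad\text{or}\qquad
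(\mathfrak{so}_7,\mathfrak{so}_8,\C^8).
\]
\item Every simple factor of a Levi subalgebra of $\LocDer(A)$ is isomorphic to a simple factor of a Levi subalgebra of $\Der(A)$, or arises from one by one of these three inclusions.
\item If $\Der(A)$ acts completely reducibly, then the derived algebra of $\LocDer(A)$ is that of $\Der(A)$ with its exceptional ideals enlarged.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemma~\ref{sub} and Theorem~\ref{main}, because each of the three algebras $S$ is maximal in its enlargement. A simple subalgebra of $\LocDer(A)$ acts faithfully on some composition factor $M$. Levi subalgebras of $\Der(A)$ and $\LocDer(A)$ map onto the corresponding $S$ and $\widehat S$. This gives (2). Part (3) is Theorem~\ref{main}.
\end{proof}

Under a mild hypothesis the center disappears as well.

\begin{thm}\label{adjoint}
Let $A$ be a complex algebra with one bilinear product.
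\begin{enumerate}
\item Suppose that $\Aut(A)^0$ is reductive with trivial center. Then $\LocDer(A)$ is obtained from $\Der(A)$ by enlarging its exceptional ideals of type $\mathfrak g_2$ to $\mathfrak{so}_7$. In particular, $\LocDer(A)=\Der(A)$ if and only if there is no such ideal.
\item Suppose that $A^2\ne0$ and that $\Der(A)$ acts irreducibly on $A$. Then $\LocDer(A)=\Der(A)$, unless $A$ is the seven-dimensional simple Malcev algebra.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The group $\Aut(A)^0$ is semisimple of adjoint type. So each irreducible submodule of $A$ contains a vector $v\ne0$ of weight zero. The space $\Der(A)v$ lies in the sum of the nonzero weight spaces, so it does not contain $v$. Hence the center of $\LocDer(A)$, which acts by a scalar on this submodule, acts by zero. Of the modules in Definition~\ref{exc}, only $\C^7$ has a zero weight. Now apply Theorem~\ref{main}.

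(2) The group $\Aut(A)^0$ is irreducible, hence reductive, and its center consists of scalars. A scalar automorphism is trivial because $A^2\ne0$. So (1) applies, and the only exception is $\Der(A)=\mathfrak g_2$ acting on $A=\C^7$. The space $\Hom_{\mathfrak g_2}(\C^7\otimes\C^7,\C^7)$ is one-dimensional and is spanned by the Malcev product.
\end{proof}

\subsection{Applications to almost inner derivations}

In this subsection $k$ is any field of characteristic zero. An associative algebra $A$ and its commutator Lie algebra $A^-$ have the same inner derivations, so
\[
\Sha(A)\subseteq\Sha(A^-).
\]
It therefore suffices to construct associative examples. Note also that $\Sha(A_1)\oplus\Sha(A_2)\subseteq\Sha(A_1\times A_2)$.

For unital $A$, let $\Sha_m(A)$ be the group of automorphisms that send each element to a conjugate, modulo the inner automorphisms. Over $\C$, apply Theorem~\ref{group} to the group of inner automorphisms and intersect with $\Aut(A)$. This shows that $\Sha_m(A)$ is an algebraic group with Lie algebra $\Sha(A)$. It also answers, over $\C$, the question in \cite[Section 3.2]{KO} of whether the almost inner automorphisms form a closed subgroup.

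We now construct our basic example. Fix $n\ge3$ and nonzero $\lambda_0,\dots,\lambda_{n-1}\in k$ with sum zero. Let $\Lambda=k[s]/(s^n)$, write its elements as $f=\sum f_is^i$, and regard $\Lambda$ as a subalgebra of $\End(\Lambda)$. Using matrices in the basis $1,s,\dots,s^{n-1}$, put
\[
\tau(u)=\sum_i\lambda_iu_{ii},\qquad
C=\ker\tau\subset\End(\Lambda),\qquad
\mathfrak d=\{d\in C\mid d\text{ is diagonal}\}.
\]
We need four facts.
\begin{enumerate}
\item[(F1)] For $f\in\Lambda$ and $d\in\mathfrak d$, the operators $f$, $f\circ d$ and $d\circ f$ lie in $C$, since their diagonals are $f_0\id$, $f_0d$ and $f_0d$.
\item[(F2)] For $y\in\Lambda$ and $d\in\mathfrak d$ we have $d(y)\in\Lambda y$, since $\Lambda y$ is one of the ideals $s^i\Lambda$.
\item[(F3)] $Cy=\Lambda$ for $y\ne0$. Otherwise $\tau$ would be of the form $u\mapsto\mu(u(y))$ with $\mu\in\Lambda^*$, whereas $\tau$ is the trace pairing with a matrix of rank $n$.
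\item[(F4)] The form $\tau(dd')$ on $\mathfrak d$ has radical $k\id$, and so has rank $n-2$.
\end{enumerate}

\begin{defn}\label{J}
Let $Y,B,F,N,Z$ be copies of $\Lambda$, and let
\begin{gather*}
W=\Hom(Y,C),\qquad P=\Hom(B,C),\qquad B^\vee=\Hom(B,\Lambda),\\
R=\bigoplus_{i=0}^{n-1}R_i,\qquad R_i=\{c\in C\mid c(\Lambda)\subseteq s^i\Lambda\},\\
R^\vee=\{\psi\in\Hom(R,\Lambda)\mid\psi(R_i)\subseteq s^i\Lambda\text{ for all }i\},
\end{gather*}
where the direct sum is external. Let $J=J_1\oplus J_2\oplus J_3$ be the graded algebra with
\begin{gather*}
J_1=Y\oplus B\oplus F\oplus W\oplus P\oplus R,\\
J_2=N\oplus C\oplus(Y\otimes Y)\oplus B^\vee\oplus R^\vee,\qquad J_3=Z.
\end{gather*}
Elements of the summands of $J_1$ are denoted by $y,b,f,w,p,r$, and those of the summands of $J_2$ by $v,c,\sigma,\varphi,\psi$, in the order listed. The products with values in $J_2$ are
\begin{align*}
f\cdot b&=fb\in C,& b\cdot y&=by\in N,\\
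w\cdot y&=w(y)\in C,& y\cdot y'&=y\otimes y',\\
b\cdot p&=p(b)\in C,& p\cdot y&=\bigl(b\mapsto p(b)(y)\bigr)\in B^\vee,\\
r\cdot f&=\textstyle\sum_if_ir_i\in C,& f\cdot y&=\bigl(r\mapsto(r\cdot f)(y)\bigr)\in R^\vee.
\end{align*}
The products with values in $Z$ are
\begin{gather*}
c\cdot y=c(y),\qquad f\cdot v=fv,\qquad w\cdot(y\otimes y')=w(y)(y'),\\
b\cdot\varphi=\varphi(b),\qquad r\cdot\psi=\psi(r).
\end{gather*}
All other products of summands are zero.
\end{defn}

With either bracketing, a product of three elements of the summands can be nonzero only for triples of the types $(f,b,y)$, $(w,y,y')$, $(b,p,y)$ and $(r,f,y)$. For these the two bracketings agree by definition. So $J$ is associative, and $J^4=0$.

For $d\in\mathfrak d$ and $u\in\End(\Lambda)$, define linear maps of $J$ by
\begin{align*}
D_d&\colon\quad b\mapsto d\circ b\in C,\quad v\mapsto d(v)\in Z,\\
D'_d&\colon\quad y\mapsto d(y)\in N,\quad f\mapsto-f\circ d\in C,\\
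\Theta_u&\colon\quad y\mapsto u(y)\in Z,
\end{align*}
each being zero on all other summands. They are well defined by (F1).

\begin{lem}\label{ai}
The maps $D_d$ and $D'_d$ are almost inner derivations of $J$.
\end{lem}

\begin{proof}
Both maps raise degrees by one, so the Leibniz rule needs checking only on $J_1\times J_1$. For $D_d$, nonzero terms occur only for the pair $(b,y)$, where both sides equal $d(by)$. For $D'_d$, they occur only for the pair $(f,y)$, where the rule reads $0=-f\,d(y)+f\,d(y)$.

Let $x\in J$ have components $y,b,f,w,p,r,v,c,\sigma,\varphi,\psi$ in $J_1\oplus J_2$. Then
\[
D_dx=d\circ b+d(v)\in C\oplus Z,\qquad D'_dx=d(y)-f\circ d\in N\oplus C.
\]
With primed letters denoting arbitrary elements of the corresponding summands, the subspace $[J,x]$ contains
\begin{align*}
[c',x]&=c'\cdot y,&[w',x]&=w'\cdot y+w'\cdot\sigma,\\
[v',x]&=-f\cdot v',&[r',x]&=r'\cdot f+r'\cdot\psi,\\
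[\varphi',x]&=-b\cdot\varphi',&[p',x]&=p'\cdot y-b\cdot p',\\
[\psi',x]&=-r\cdot\psi',&[f',x]&=f'\cdot b+f'\cdot y+f'\cdot v-r\cdot f',
\end{align*}
and also $[b',x]\in b'\cdot y+C+Z$.

Suppose first that $y\ne0$. By (F3) the elements $[c',x]$ fill $Z$, and the elements $[w',x]$ then give $C\oplus Z\subseteq[J,x]$. This handles $D_dx$. By (F2) there is $b'$ with $b'y=d(y)$, which handles $D'_dx$.

From now on let $y=0$. Then $D'_dx=-f\circ d$, and we may assume that $f\ne0$. Let $i$ be least with $f_i\ne0$, and take $r'=-f_i^{-1}f\circ d$ in the summand $R_i$. Then $r'\cdot f=D'_dx$ and $r'\cdot\psi\in s^iZ$. Since $s^iZ=f\cdot N\subseteq[J,x]$, we obtain $D'_dx\in[J,x]$.

If $b\ne0$, the elements $[p',x]$ fill $C$ and the elements $[\varphi',x]$ fill $Z$, so $D_dx\in[J,x]$. Finally let $y=b=0$, so that $D_dx=d(v)$. Let $j$ be least with $r_j\ne0$, or $j=n$ if $r=0$. The elements $[\psi',x]$ fill $s^jZ$. By (F2) choose $g\in\Lambda$ with $gv=d(v)$, and put $f'=\sum_{i<j}g_is^i$. Then $r\cdot f'=0$, so
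\[
[f',x]=f'v\equiv d(v)\pmod{s^jZ}.
\]
Thus $D_dx\in[J,x]$ in this case too.
\end{proof}

\begin{thm}\label{twostep}
Let $\mathfrak n$ be a Lie algebra over $k$. The following are equivalent.
\begin{enumerate}
\item $[\mathfrak n,[\mathfrak n,\mathfrak n]]=0$.
\item $\mathfrak n$ embeds in $\Sha(J)$ for an associative algebra $J$ with $J^4=0$.
\item $\mathfrak n$ embeds in $\Sha(L)$ for a Lie algebra $L$ that is nilpotent of class at most three.
\end{enumerate}
In particular, over every field of characteristic zero there are Lie algebras and unital associative algebras whose Tate--Shafarevich algebra is non-abelian. Over $\C$ the group $\Sha_m$ can also be non-abelian.
\end{thm}

\begin{proof}
For (2)$\Rightarrow$(3) take $L=J^-$. An almost inner derivation maps each term of the lower central series into the next, which gives (3)$\Rightarrow$(1).

For (1)$\Rightarrow$(2), consider the algebra of Definition~\ref{J}. The formulas for the derivations give
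\[
[D_d,D_{d'}]=[D'_d,D'_{d'}]=0,\qquad [D_d,D'_{d'}]=\Theta_{dd'},
\]
and each $\Theta_u$ commutes with all $D_d$ and $D'_d$. If $u\in C$, then $\Theta_u=\ad u$. Conversely, for $x\in J$ with $C$-component $c$, the $Z$-component of $[x,y]$ is $c(y)$ for all $y\in Y$. So $\Theta_u$ is inner if and only if $\tau(u)=0$.

Let $d$ range over a complement to $k\id$ in $\mathfrak d$. By (F4) and Lemma~\ref{ai}, the classes of the $D_d$ and $D'_d$ define a homomorphism from the Heisenberg algebra of dimension $2(n-2)+1$ to $\Sha(J)$. It is nonzero on the center, and is therefore injective. Hence every finite direct sum of Heisenberg algebras satisfies (2).

Now let $\mathfrak n\ne0$ satisfy (1), and write $\mathfrak n=U\oplus[\mathfrak n,\mathfrak n]$. Give $U\oplus U^*\oplus k$ the Heisenberg bracket
\[
[(u,\alpha,t),(u',\alpha',t')]=(0,0,\alpha(u')-\alpha'(u)).
\]
For each $\mu\in[\mathfrak n,\mathfrak n]^*$, the map $u+z\mapsto(u,\frac12\mu([u,\cdot\,]),\mu(z))$ is a homomorphism from $\mathfrak n$ to this algebra. Finitely many of these maps separate the points of $\mathfrak n$. This proves (2).

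Adjoining a unit to $J$ changes neither the inner derivations nor the almost innerness of $D_d$ and $D'_d$, extended by zero on the unit. The last assertion follows because $\Sha=\Lie(\Sha_m)$ over $\C$.
\end{proof}

The example in the next proof plays left multiplication against right multiplication. It is modeled on Sah's groups~\cite{Sah}, with a division algebra in place of his skew polynomial ring.

\begin{thm}\label{division}
Let $\mathfrak s$ be a semisimple Lie algebra over $k$. The following are equivalent.
\begin{enumerate}
\item $\mathfrak s$ embeds in $\Sha(A)$ for a unital associative $k$-algebra $A$.
\item $\mathfrak s$ embeds in $\Sha(L)$ for a Lie algebra $L$ over $k$.
\item $\mathfrak s$ embeds in a finite product of finite-dimensional division $k$-algebras.
\end{enumerate}
Consequently, a non-solvable Tate--Shafarevich algebra exists over $k$ if and only if $k$ has a noncommutative finite-dimensional division algebra.
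\end{thm}

\begin{proof}
We have already seen that (1) implies (2).

Assume (2), and let $M_1,\dots,M_r$ be the composition factors of the adjoint module of $L$. By Lemma~\ref{sub}, $\AID(L)$ acts on $\bigoplus M_j$, and the kernel of this action is a nilpotent ideal. The image acts completely reducibly, so it is reductive. It is therefore the direct sum of the image of $\Inn(L)$ and a complementary ideal $\mathfrak c$. The ideal $\mathfrak c$ commutes with the action of $L$, so it lies in $\prod\End_L(M_j)$, a product of division algebras. The induced map $\Sha(L)\to\mathfrak c$ has nilpotent kernel, so it is injective on $\mathfrak s$. This proves (3).

Let $\Delta$ be a division algebra with center $K$. For $d\in\Delta$, define a derivation $\delta_d$ of
\[
A=\begin{pmatrix}\Delta&\Delta\\0&k\end{pmatrix}
\qquad\text{by}\qquad
\delta_d\begin{pmatrix}y&v\\0&\lambda\end{pmatrix}=\begin{pmatrix}0&vd\\0&0\end{pmatrix}.
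\]
Write the displayed element as $x=(y,v,\lambda)$. If $y\ne\lambda$, then
\[
[(0,m,0),x]=(0,(\lambda-y)m,0)
\]
takes every value in $(0,\Delta,0)$. If $y=\lambda$ and $v\ne0$, then so does $[(y',0,0),x]=(0,y'v,0)$. If $v=0$, then $\delta_dx=0$. Hence $\delta_d$ is almost inner.

If $\delta_d=\ad(y',m,\mu)$, then evaluation on the elements $(y,0,0)$ gives $m=0$ and $y'\in K$, and so $d=y'-\mu\in K$. Conversely, $\delta_d$ is inner for $d\in K$. Thus $d\mapsto-\delta_d$ embeds the Lie algebra $\Delta/K$ in $\Sha(A)$. A semisimple subalgebra of $\prod\Delta_j$ meets the center trivially, so it embeds in $\prod\Delta_j/K_j$. Hence (3) implies (1).

The last assertion follows from Levi's theorem, since $\Delta/K$ is nonzero and semisimple whenever $\Delta\ne K$.
\end{proof}

\begin{rem}
Over $\R$, the semisimple subalgebras of Tate--Shafarevich algebras are exactly the direct sums of copies of $\mathfrak{so}(3)$. Over $\mathbb Q$ there are central division algebras of every degree, so forms of every $\mathfrak{sl}_n$ occur.

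The algebra $A$ above also settles the question for groups. For $u\in\Delta^\times$, the automorphism $(y,v,\lambda)\mapsto(y,vu,\lambda)$ fixes $x$ if $v=0$. Otherwise it agrees at $x$ with conjugation by some $(1,m,1)$ if $y\ne\lambda$, and with conjugation by $(vuv^{-1},0,1)$ if $y=\lambda$. As before, it is inner only for $u\in K$. For the real quaternions, $\Sha_m(A)$ therefore contains $\mathrm{SO}(3)$ and is not solvable.
\end{rem}

\begin{rem}
Two problems are not solved here. Theorem~\ref{levi} does not describe the solvable radical of $\LocDer(A)$ in general. We also do not know whether a nilpotent Lie algebra of class greater than two can embed in a Tate--Shafarevich algebra.
\end{rem}

\end{document}
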